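\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Percolation and Absence of Long-range Order for Potts Antiferromagnets on the Honeycomb and Other Planar Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that the three-state Potts antiferromagnet on the honeycomb lattice has no long-range color order at any temperature, zero included. The staggered magnetization vanishes for all boundary conditions, and every periodic Gibbs measure is color permutation invariant and has decaying two-point correlations. These facts follow from a percolation theorem that needs no periodicity: in a uniform proper $q$-coloring of a planar bipartite graph with degrees at most $q$, where $q\geq3$, most vertices lie only in Kempe chains of bounded size. The proof compares the chains with a planar percolation process driven by fair coins.
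\end{abstract}

\section{Introduction}
This paper asks whether a Potts antiferromagnet on a planar lattice can spontaneously break the symmetry between its $q$ colors. The main example is the three-state model on the honeycomb lattice, for which the answer has been predicted since the 1990s to be no at every temperature. We prove that prediction. The argument applies to planar bipartite graphs whenever $q\geq3$ is at least the maximum degree $\Delta$, and it involves no computer calculation.

Recall that the model assigns a color from $\{1,\dots,q\}$ to each vertex and charges a factor $e^{-\beta}$ for each edge whose endpoints agree. At zero temperature, $\beta=\infty$, it is the uniform distribution on proper colorings. On a bipartite lattice, order means that some color prefers one of the two sublattices. Entropy alone can have this effect, since a nearly constant sublattice leaves many choices for the other one. Koteck\'y, Sokal and Swart \cite{KSS} proved that it does so for three colors on the diced lattice, which is planar and has degrees 3 and 6.

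Salas and Sokal \cite{SS} predicted that the honeycomb model is disordered at all temperatures for $q>(3+\sqrt5)/2$. They proved exponential decay of correlations for $q>2\Delta$ on any lattice, and with computer assistance they reached $q\geq4$ on the honeycomb. The remaining case $q=3$ was studied by simulation and nonrigorous analysis in \cite{ST,Salas}, and we know of no proof that excludes order there. One difficulty is that colorings of the $\Delta$-regular tree have a unique Gibbs measure only for $q\geq\Delta+1$ \cite{Jonasson}. The general mixing results for colorings in \cite{GMP,CL} accordingly need $q>\Delta$, and the result of \cite{HVV} for planar graphs goes below $\Delta$ only when $\Delta$ is large. Another difficulty is that the colors can wind around a hexagon, so the height function that describes 3-colorings of $\mathbb{Z}^2$ \cite{CPST} is not available. Our theorems also cover the square lattice with $q\geq4$. For that lattice Platnick and Randall \cite{PR} have recently given efficient samplers of four- and five-colorings.

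Disorder can be understood in several senses. The strongest is uniqueness of the Gibbs measure with exponential decay of correlations. This is also predicted in \cite{SS}, and we do not prove it. What we settle is the question of long-range color order: no boundary condition and no infinitesimal field can magnetize a sublattice, and no periodic Gibbs measure distinguishes between the colors.

Mohylevskyy, Newman and Ravishankar \cite{MNR} proved color permutation invariance for noisy voter models even when the genealogy of the colors percolates. In their model a color passes a branching point only if the second parent shows the same color. If that parent is not itself tied to the initial row, its color is fresh and matches with probability at most $\frac12$. Transmission is thus no more effective than in a critical model driven by fair coins. We prove the same kind of invariance for an equilibrium system, where a similar bound holds. A color that is not tied to infinity can be resampled, so it continues a given two-colored path with probability at most $\frac12$. In the plane, fair coins are not enough for percolation.

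Section 2 defines the model and states the results, and Section 3 proves them. Several tools are borrowed. The cluster representation is that of Wang, Swendsen and Koteck\'y \cite{WSK}; see also \cite{FS}. Lemma 2 and its proof are adapted from Glazman, Harel and Zelesko \cite{GHZ}, as is the idea of applying such a lemma to a conditional law when the full law has no positive association. Lammers \cite{Lammers} used degree three to keep clusters of a height function from crossing. Changing the large clusters at negligible cost in entropy is a form of Sheffield's cluster swapping \cite{Sheffield}. The new step is Lemma 3, which shows that either all types of two-colored cluster percolate or none does.

\section{Main Results}
Fix $q\geq3$. Let $\mathcal{G}$ be the class of simple bipartite graphs with degrees at most $q$ whose finite subgraphs are planar. Each graph comes with a division of its vertices into \emph{even} and \emph{odd} ones, and every edge joins an even vertex to an odd one.

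Given a proper coloring $\sigma$ and colors $a\neq b$, an \emph{$(a,b)$-chain} is a connected component of the set made of the even vertices of color $a$ and the odd vertices of color $b$. The $(a,b)$-chains and the $(b,a)$-chains together are exactly the components of $\{v:\sigma(v)\in\{a,b\}\}$, which are the usual Kempe chains. \emph{Switching} an $(a,b)$-chain means exchanging $a$ and $b$ on it. This keeps the coloring proper and produces a $(b,a)$-chain. Let $N_k$ be the number of vertices that lie in some chain with more than $k$ vertices. Our first result says that chains do not percolate.

\begin{theorem}
For every $\epsilon>0$ there is $k=k(q,\epsilon)$ such that a uniform proper $q$-coloring of any finite graph $(V,E)\in\mathcal{G}$ satisfies
\[
P(N_k\geq\epsilon|V|)\leq e^{-|V|/k}.
\]
\end{theorem}

By a \emph{lattice} we mean a connected graph in $\mathcal{G}$, with every vertex on a cycle, that is drawn in the plane invariantly under a rank two group of translations with finitely many orbits of vertices. For $q=3$ the honeycomb and square-octagon lattices are examples. Fix $\ell$ so that every vertex is on a cycle of length at most $\ell$. Let $\Lambda_n$ be the union of the vertex sets of all such cycles that have a vertex in $[-n,n]^2$. Let $\partial\Lambda_n$ be the set of vertices of $\Lambda_n$ with a neighbor outside $\Lambda_n$. Then $|\Lambda_n|$ is of order $n^2$ and $|\partial\Lambda_n|=O(n)$.

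Let $\beta\in[0,\infty]$ and $t=e^{-\beta}$, with $0^0=1$. The free Potts measure $\mu_\Lambda$ gives a coloring of a finite set $\Lambda$ a probability proportional to $t^m$, where $m$ counts the monochromatic edges inside $\Lambda$. For a coloring $\tau$ of the complement of $\Lambda$, the measure $\mu_\Lambda^\tau$ is defined by counting all monochromatic edges that meet $\Lambda$. A \emph{Gibbs measure} has the measures $\mu_\Lambda^\tau$ as its conditional distributions, and at $\beta=\infty$ it is required to live on proper colorings. It is \emph{periodic} if it is invariant under a rank two group of translations of the lattice.

To measure order, let $X_a^{\rm even}$ and $X_a^{\rm odd}$ be the numbers of even and odd vertices of color $a$ in $\Lambda_n$, and put
\[
M_n=\max_{a,b}\ \max\big\{|X_a^{\rm even}-X_b^{\rm even}|,\ |X_a^{\rm odd}-X_b^{\rm odd}|\big\}.
\]

\begin{theorem}
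For every lattice and every $\epsilon>0$ there are $c>0$ and $n_0$ such that, for all $n\geq n_0$, all $\beta\in[0,\infty]$ and all $\tau$,
\[
\mu_{\Lambda_n}^\tau\big(M_n\geq\epsilon|\Lambda_n|\big)\leq e^{-c|\Lambda_n|}.
\]
\end{theorem}

Corollary 1 below deduces that the spontaneous staggered magnetization is zero, and that in every Gibbs measure, periodic or not, each color has density $1/q$ on each sublattice. For periodic measures the symmetry is complete.

\begin{theorem}
For every lattice and every $\beta\in[0,\infty]$, each periodic Gibbs measure $\mu$ is invariant under all permutations of the colors, and
\[
\mu\big(\sigma(u)=\sigma(v)\big)\rightarrow\frac1q\quad\hbox{as the distance between $u$ and $v$ tends to infinity.}
\]
\end{theorem}

These conclusions fail for $q=2$, which is the Ising model. The diced lattice shows that it is not enough to bound the degrees on one sublattice. Uniqueness of the Gibbs measure and an exponential rate in Theorem 3 remain open, as far as we know, for three colors on the honeycomb.

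\section{Proofs}
We prove Theorem 1 by passing to local limits \cite{BS,AL}. Let $G_k\in\mathcal{G}$ have $n_k$ vertices, let $\sigma_k$ be a random proper coloring of $G_k$, and let $o_k$ be an independent uniform vertex. The triples $(G_k,o_k,\sigma_k)$ converge locally if, for each $R$, the law of the ball $B_R(o_k)$ with its parities and colors converges. Since degrees are bounded, convergent subsequences exist. A limit $(G,o,\sigma)$ is a connected rooted graph in $\mathcal{G}$ with a proper coloring. It is unimodular, that is, it satisfies the mass transport principle. It stays unimodular when we attach i.i.d.\ marks to the vertices, or compute new marks by a rule that ignores the root.

A connected graph has \emph{at least three ends} if removing some finite set of vertices leaves at least three infinite components. We use two known facts.

\begin{itemize}
\item[(F1)] In a unimodular marked graph, if the root almost surely lacks some property, then almost surely every vertex lacks it \cite[Lemma 2.3]{AL}.
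\item[(F2)] Let $(G,o)$ be a local limit of finite planar graphs with bounded degrees, and let $\omega$ be a random set of vertices such that $(G,o,\omega)$ is unimodular. Then almost surely no component of $\omega$ has at least three ends.
\end{itemize}
Fact (F2) is the counting part of the Burton--Keane argument \cite{BK} and needs no finite energy assumption. It holds because such limits are invariantly amenable, by the planar separator theorem \cite{LT}; see \cite[Section 8]{AL} and \cite[Section 3]{AHNR}. Taking $\omega$ to be the whole vertex set shows that $G$ has at most two ends.

Call the sequence $\sigma_k$ \emph{almost uniform} if $n_k\rightarrow\infty$ and the law of $\sigma_k$ has density at most $e^{o(n_k)}$ with respect to the uniform law on proper colorings. A \emph{limit coloring} is a local limit of an almost uniform sequence. When we condition on $(G,o)$, we fix a representative of its isomorphism class and take the law of $\sigma$ on it to be invariant under rooted automorphisms. The first lemma is a version of the Lanford--Ruelle theorem.

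\begin{lemma}
Let $(G,o,\sigma)$ be a limit coloring and condition on $(G,o)$. For each finite set $\Lambda$, given the colors outside $\Lambda$, the coloring of $\Lambda$ is uniform among their proper extensions.
\end{lemma}

\textbf{Proof of Lemma 1:}
Let $T_r$ be the kernel that resamples the colors in $B_r(o)$ uniformly among the proper extensions of the other colors. It suffices to show that the law of $(G,o,\sigma)$ is invariant under each $T_r$. Let $f$ be a function of the colored ball of radius $R>r$, with $|f|\leq1$. Let $g_v$ be the value of $f-T_rf$ when the root is $v$. It depends only on the colored ball $B_R(v)$.

Split the vertices of $G_k$ into $m=m(q,R)$ classes so that distances within a class exceed $2R$. Consider a uniform proper coloring and one class, and condition on the colors outside the balls $B_r(v)$ with $v$ in that class. The corresponding variables $g_v$ are then independent, centered and bounded by 2. Hoeffding's inequality gives, for $\delta>0$,
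\[
P\Big(\Big|\sum_{v\in G_k}g_v\Big|\geq\delta n_k\Big)\leq 2m\,e^{-\delta^2n_k/(8m^2)}.
\]
The bound still tends to zero after multiplication by $e^{o(n_k)}$. Hence $Eg_{o_k}\rightarrow0$ for $\sigma_k$, and $Ef=ET_rf$ in the limit. $\Box$
\vspace{5mm}

The next lemma contains the use of planar topology and involves no colors. It can be deduced from \cite[Theorem 1]{GHZ}. We give the argument in the simpler case that we need.

\begin{lemma}
Let $G\in\mathcal{G}$ be infinite and connected, with at most two ends. Let $(\xi_i)$ be countably many independent fair signs. For each vertex $v$, let $s(v)\in\{-1,+1\}$ be a nondecreasing function of finitely many $\xi_i$ that changes sign when they all do. Suppose that each $\xi_i$ is used by finitely many vertices. If the plus set $\{s=+1\}$ has an infinite component with positive probability, then with positive probability it has a component with at least three ends.
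\end{lemma}

\textbf{Proof of Lemma 2:}
Changing finitely many signs changes $s$ at finitely many vertices. By Kolmogorov's zero-one law an infinite plus component therefore exists almost surely. Put $\delta=\frac1{12}$. Choose a finite connected set $K$ that meets an infinite plus component with probability greater than $1-(\delta/2)^{12}$. Let $D$ be a finite set that contains $K$ and its neighbors, and such that all components of $G\setminus D$ are infinite. There are at most two of these components.

For a set $I$ of edges leaving $D$, a \emph{plus arm to $I$} is a plus path in $D\setminus K$ from a neighbor of $K$ to an endpoint of an edge of $I$. Let $f(I)$ be the probability that there is no such arm. By symmetry, minus arms give the same function $f$. Harris' inequality and the fact that each $s(v)$ is a fair sign give
\begin{equation}
f(I\cup J)\geq f(I)f(J),\qquad f(\{e\})\geq\tfrac12.
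\label{eq1}
\end{equation}
The set of all edges leaving $D$ has $f<(\delta/2)^{12}$. So there is a component $W$ of $G\setminus D$ such that the set $I_W$ of edges from $D$ to $W$ has $f(I_W)<(\delta/2)^6$.

Contract $W$ to one vertex $w$, keeping all edges of $I_W$, and delete the other component if there is one. The result is a minor of a finite subgraph of $G$, so it can be drawn in the plane. List $I_W$ in cyclic order around $w$. Repeatedly remove from the list its shortest initial interval with $f\leq\delta$. By \eqref{eq1}, each removed interval has $f\geq\delta/2$. If this procedure stopped after $j\leq5$ steps, the rest of the list would have $f>\delta$, and we would get $f(I_W)\geq(\delta/2)^j\delta\geq(\delta/2)^6$. It therefore produces six consecutive intervals $I_1,\dots,I_6$ with $f\leq\delta$.

With probability at least $1-6\delta=\frac12$ there are plus arms to $I_1,I_3,I_5$ and minus arms to $I_2,I_4,I_6$. Say they end at the edges $e_1,\dots,e_6$. The three plus arms then lie in different plus components of $D\setminus K$. Indeed, if the first two were joined, then $e_1$, $e_3$ and a plus path in $D\setminus K$ would form a cycle through $w$. The edges $e_2$ and $e_4$ leave $w$ on opposite sides of this cycle. Their other endpoints are connected through two minus arms and $K$, all of which avoid the cycle. This is impossible, and the other two pairs are treated in the same way.

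Now let $D$ increase to $G$, using balls with their finite complementary components filled in. Since $K$ has finitely many neighbors, we find that with probability at least $\frac12$ the set $\{s=+1\}\setminus K$ has three distinct infinite components adjacent to $K$. On this event, set to $+1$ all the signs used by vertices of $K$. Then $s=+1$ on $K$, and $s$ has changed only upward and only within a fixed finite set $F\supset K$. The three components now belong to one plus component, and removing $F$ from it leaves at least three infinite components. Finitely many signs were prescribed, so the resulting configurations have positive probability. $\Box$
\vspace{5mm}

We now compare chains of different types. The comparison resembles the fresh color bound of \cite{MNR}.

\begin{lemma}
Let $a,b,c$ be distinct colors. If a limit coloring almost surely has no infinite $(c,b)$-chain, then it almost surely has no infinite $(a,b)$-chain. The same holds with $(b,c)$ and $(b,a)$ in place of $(c,b)$ and $(a,b)$.
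\end{lemma}

\textbf{Proof of Lemma 3:}
The second statement is the first with even and odd exchanged. For the first, take $(a,b,c)=(1,2,3)$ and condition on $(G,o)$. We may assume that $G$ is infinite. Attach to the vertices independent fair signs $\xi_v$, independent of $\sigma$. For even $v$, let $d_j(v)$ be the number of neighbors of color $j$. Let $\omega$ consist of the odd vertices of color 2 and the even vertices $v$ with
\[
2\cdot\mathbf{1}\{d_2(v)\geq2\}-2\cdot\mathbf{1}\{d_3(v)\geq2\}+\xi_v>0.
\]
We first show that
\begin{equation}
P(\hbox{some $(1,2)$-chain is infinite})\leq P(\hbox{$\omega$ has an infinite component}).
\label{eq2}
\end{equation}

Condition on the colors of the odd vertices. By Lemma 1 the even vertices then receive independent colors, each uniform among the colors absent from its neighbors. Let $p_v$ be the conditional probability that $v$ has color 1. If $d_2(v)\geq2$ and $d_3(v)\geq2$, then the at most $q$ neighbors of $v$ use at most $q-2$ colors, so $p_v\leq\frac12$. (For $q=3$ there are no such vertices.)

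The set $\omega$ depends only on the odd colors and the signs. To prove \eqref{eq2} we may therefore couple the signs to the even colors as we like. Take independent uniform variables $U_v\in[0,1]$. Give the even vertex $v$ color 1 exactly when $U_v\leq p_v$, and put $\xi_v=+1$ exactly when $U_v\leq\frac12$. An infinite $(1,2)$-chain contains an infinite self-avoiding path that starts at an odd vertex. The odd vertices of this path are in $\omega$. An even vertex $v$ of the path has $d_2(v)\geq2$, and either $d_3(v)\leq1$ or $U_v\leq p_v\leq\frac12$. In both cases $v\in\omega$. This proves \eqref{eq2}.

Return to signs that are independent of $\sigma$. It remains to show that $\omega$ has no infinite component. Let $S$ be the set of vertices of color 2 or 3. Let $\mathcal{F}$ be generated by $S$, the colors outside $S$, and the colors on the infinite components of $S$. For a finite component $C$ of $S$, put $\eta_C=+1$ if $C$ is a $(3,2)$-chain and $\eta_C=-1$ if it is a $(2,3)$-chain.

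Given $\mathcal{F}$, the $\eta_C$ are independent fair signs. To see this, fix a finite set $A$ and consider the map that switches $A$ if $A$ is a component of $S$, and otherwise does nothing. It is an involution of the proper colorings that changes colors only in $A$, so by Lemma 1 it preserves the law of $\sigma$. It fixes the data generating $\mathcal{F}$ and reverses only $\eta_A$. The only law invariant under the reversal of each single sign is the fair product law.

For odd $u$, define $s(u)=\eta_C$ if $u$ lies in a finite component $C$ of $S$, and $s(u)=\xi_u$ otherwise. For even $v$, let $d_\pm(v)$ be the number of neighbors $u\in S$ with $s(u)=\pm1$, and define
\[
s(v)=\mathrm{sign}\big(2\cdot\mathbf{1}\{d_+(v)\geq2\}-2\cdot\mathbf{1}\{d_-(v)\geq2\}+\xi_v\big).
\]
Given $\mathcal{F}$, the field $s$ satisfies the hypotheses of Lemma 2 as a function of the signs $\eta_C$ and $\xi_v$. Without any conditioning, $(G,o,s)$ is unimodular, because $s$ is computed from $\sigma$ and i.i.d.\ marks without reference to the root. By (F2), almost surely no plus component has at least three ends. By Lemma 2, almost surely no plus component is infinite.

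Finally, by hypothesis every odd vertex of color 2 lies in a finite $(3,2)$-chain, so it has $s=+1$. It follows that $d_+\geq d_2$ and $d_-\leq d_3$ at every even vertex. Hence $\omega\subset\{s=+1\}$, and the right side of \eqref{eq2} is zero. $\Box$
\vspace{5mm}

\textbf{Proof of Theorem 1:}
Apply Lemma 3 three times, along the types $(1,2)$, $(3,2)$, $(3,1)$, $(2,1)$. This shows that for any limit coloring
\begin{equation}
\hbox{a.s.\ no infinite $(1,2)$-chain}\ \Longrightarrow\ \hbox{a.s.\ no infinite $(2,1)$-chain}.
\label{eq3}
\end{equation}
We will contradict \eqref{eq3} by switching all large $(1,2)$-chains.

Suppose the theorem fails for some $\epsilon$. Then for every $k$ there is $G_k\in\mathcal{G}$, with $n_k$ vertices, for which $P(N_k\geq\epsilon n_k)>e^{-n_k/k}$. Necessarily $n_k>k$. Let $\sigma_k$ be a uniform proper coloring conditioned on this event. The sequence is almost uniform, and along a subsequence it converges to a limit coloring $(G,o,\sigma)$. For fixed $m$, the event that the root is in a chain with more than $m$ vertices is local, and it has probability at least $\epsilon$ when $k\geq m$. So $o$ is in an infinite chain with probability at least $\epsilon$.

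Let $C_k$ and $C$ be the components of the root among the vertices of color 1 or 2, for $\sigma_k$ and $\sigma$ respectively. They are empty if the root has another color. After renaming the colors we may assume that $\theta=P(|C|=\infty)>0$. Choose $m_k\rightarrow\infty$ so slowly that $P(|C_k|>m_k)\rightarrow\theta$. Then, for each $m$,
\begin{equation}
\lim_{k}P(m<|C_k|\leq m_k)=P(m<|C|<\infty).
\label{eq4}
\end{equation}

Obtain $\sigma_k'$ from $\sigma_k$ by switching every $(1,2)$-chain with more than $m_k$ vertices. The set of vertices of color 1 or 2 does not change. At most $n_k/m_k$ of its components have more than $m_k$ vertices, so the map is at most $2^{n_k/m_k}$-to-one. Thus $\sigma_k'$ is also almost uniform. Let $(G',o',\sigma')$ be its limit along a further subsequence.

If $o_k$ lies in a $(1,2)$-chain of $\sigma_k'$ with more than $m$ vertices, then $m<|C_k|\leq m_k$. The right side of \eqref{eq4} tends to zero as $m\rightarrow\infty$, so almost surely $o'$ is not in an infinite $(1,2)$-chain. By (F1), $\sigma'$ almost surely has no infinite $(1,2)$-chain, and by \eqref{eq3} it has no infinite $(2,1)$-chain either. But the switching did not change $C_k$. So $o'$ lies in an infinite chain of one of these two types with probability $\theta>0$, a contradiction. $\Box$
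\vspace{5mm}

Because Theorem 1 is uniform over $\mathcal{G}$, it also covers positive temperatures. Given $\sigma$, declare each edge whose endpoints have different colors to be \emph{hard} with probability $1-t$, independently. Let $H$ be the set of hard edges. If $\sigma$ has law $\mu_\Lambda$ and $E$ is the set of edges inside $\Lambda$, then the pair $(\sigma,H)$ has probability proportional to
\begin{equation}
(1-t)^{|H|}\,t^{|E\setminus H|}\,\mathbf{1}\{\hbox{$\sigma$ is a proper coloring of $(\Lambda,H)$}\}.
\label{eq5}
\end{equation}
Given $H$, the coloring is thus a uniform proper coloring of $(\Lambda,H)\in\mathcal{G}$. From now on chains and $N_k$ refer to the graph of hard edges. The bound of Theorem 1 then holds under $\mu_\Lambda$ for every $\beta$, with the same $k$.

Boundary conditions are handled by the next lemma, which rests on a classical list coloring argument \cite{ERT}.

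\begin{lemma}
For all $\beta\in[0,\infty]$ and all $\tau$, the measure $\mu_{\Lambda_n}^\tau$ is well defined and
$\mu_{\Lambda_n}^\tau\leq q^{\ell|\partial\Lambda_n|}\mu_{\Lambda_n}$.
\end{lemma}

\textbf{Proof of Lemma 4:}
Through each vertex of $\partial\Lambda_n$ choose a cycle in $\Lambda_n$ of length at most $\ell$, and let $U$ be the union of their vertex sets. We claim that, whatever the colors outside $U$, we can color $U$ so that no edge meeting $U$ is monochromatic.

In each component of $U$ take a shortest cycle. It is even and has no chords. Color the other vertices of the component in order of decreasing distance from the cycle, measured within the component. Each has an uncolored neighbor when its turn comes, so a color is available. Every vertex of the cycle then has at least two available colors, and we keep a list of exactly two. If all lists are equal, alternate the two colors. Otherwise there are consecutive vertices $u,v$ and a color in the list of $v$ that is not in the list of $u$. Give it to $v$ and color greedily around the cycle, ending at $u$. This proves the claim.

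Recoloring $U$ in this way is a map on colorings of $\Lambda_n$ that is at most $q^{|U|}$-to-one. Every edge leaving $\Lambda_n$ meets $U$. So the weight of the image with boundary condition $\tau$ is at least the free weight of the original coloring. The normalizing constants therefore satisfy $Z^\tau\geq q^{-|U|}Z>0$. The lemma follows, since $|U|\leq\ell|\partial\Lambda_n|$ and the weight of any coloring with boundary condition $\tau$ is at most its free weight. $\Box$
\vspace{5mm}

\textbf{Proof of Theorem 2:}
Write $N=|\Lambda_n|$, take $k=k(q,\epsilon/2)$ from Theorem 1, and work first under $\mu_{\Lambda_n}$. Fix $a\neq b$. Condition on $H$, on the set of vertices of color $a$ or $b$, and on the other colors. By \eqref{eq5}, the components $C$ of that set in $(\Lambda_n,H)$ are independently of type $(a,b)$ or $(b,a)$ with equal probabilities.

The difference $X_a^{\rm even}-X_b^{\rm even}$ is then a sum of independent symmetric terms, one for each $C$, of absolute value at most $|C|$. The components with $|C|>k$ contribute at most $N_k$ in absolute value. The others satisfy $\sum|C|^2\leq kN$. By Hoeffding's inequality, their contribution reaches $\epsilon N/2$ in absolute value with probability at most $2e^{-\epsilon^2N/(8k)}$. The same holds on the odd vertices, so
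\[
\mu_{\Lambda_n}(M_n\geq\epsilon N)\leq e^{-N/k}+2q^2e^{-\epsilon^2N/(8k)}.
\]
By Lemma 4, a boundary condition multiplies this bound by at most $e^{O(n)}$, uniformly in $\beta$ and $\tau$. Since $N$ is of order $n^2$, the theorem follows. $\Box$
\vspace{5mm}

The bound of Theorem 2 holds under every Gibbs measure, by conditioning on the colors outside $\Lambda_n$, and it is summable in $n$. It also survives a weak field. If the weights are multiplied by $\exp\sum_vh_v(\sigma(v))$ with $|h_v|\leq h$, then probabilities grow by a factor of at most $e^{2h|\Lambda_n|}$. For $h<c/2$ the event $M_n\geq\epsilon|\Lambda_n|$ therefore remains exponentially unlikely. We obtain the following.

\begin{corollary}
On any lattice and for any $\beta\in[0,\infty]$, $M_n/|\Lambda_n|\rightarrow0$ almost surely under every Gibbs measure. With arbitrary boundary conditions and arbitrary fields of strength at most $h$,
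\[
\lim_{h\downarrow0}\ \limsup_{n\rightarrow\infty}\ \frac{E\,M_n}{|\Lambda_n|}=0.
\]
\end{corollary}
\vspace{3mm}

\textbf{Proof of Theorem 3:}
Sample $\sigma$ from $\mu$ and then the hard edges $H$ on the whole lattice. Fix $\epsilon>0$ and take $k$ from Theorem 1. Let $N_k$ be computed from the hard edges inside $\Lambda_n$. The law of these edges given the colors does not depend on the boundary condition. So Theorem 1 and Lemma 4 give $EN_k\leq(\epsilon+o(1))|\Lambda_n|$.

A vertex of $\Lambda_n$ that lies in an infinite chain is counted by $N_k$ unless it is within distance $k$ of $\partial\Lambda_n$, and there are $O(n)$ such exceptions. Since $\epsilon$ is arbitrary, the expected fraction of vertices of $\Lambda_n$ in infinite chains tends to zero. By periodicity, each vertex has probability zero of being in an infinite chain. Thus almost surely all chains are finite.

The computation behind \eqref{eq5} shows that, given $H$ and the colors outside a finite set, the colors inside are uniform among those proper on $H$. Fix $a\neq b$, and condition on $H$, on the set of vertices of color $a$ or $b$, and on the other colors. As in the proof of Lemma 3, the components of that set, which are all finite, have independent fair types. Switching all of them preserves the conditional law, so $\mu$ is invariant under the exchange of $a$ and $b$. These exchanges generate all permutations.

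Finally, put $Y_{ab}(v)=\mathbf{1}\{\sigma(v)=a\}-\mathbf{1}\{\sigma(v)=b\}$. Under the same conditioning, $Y_{ab}(u)Y_{ab}(v)$ has mean zero unless $u$ and $v$ are in the same component. Also
\[
\sum_{a<b}Y_{ab}(u)Y_{ab}(v)=q\,\mathbf{1}\{\sigma(u)=\sigma(v)\}-1.
\]
Hence
\[
\big|q\,\mu(\sigma(u)=\sigma(v))-1\big|\leq\sum_{a\neq b}P(\hbox{$u$ and $v$ lie in the same $(a,b)$-chain}).
\]
All chains are finite and there are finitely many orbits of vertices $u$. So the right side tends to zero as the distance between $u$ and $v$ grows. $\Box$

\end{document}
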